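\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Theorems of Minty, Rockafellar and Fitzpatrick\\ in Abstract Convex Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine for which smooth twisted couplings $c$ three basic theorems of monotone operator theory remain true for $c$-monotone mappings. The answer is different for each of them. Rockafellar's theorem on the maximal monotonicity of subdifferentials holds if and only if $c$ satisfies the weak Ma--Trudinger--Wang condition. Fitzpatrick's theorem, that the Fitzpatrick function of a monotone mapping lies below each of its convex representatives, holds if and only if $c$ has nonnegative cross-curvature. Minty's extension and surjectivity theorem lies strictly between the two. It is equivalent to a comparison property of simplices, it implies a new curvature inequality on totally null subspaces, and the strict form of this inequality implies it locally. However, no local condition characterizes it. For couplings of an arbitrary set with a compact space, we prove that the extension property survives the addition of a flat factor precisely when the cross-curvature is nonnegative in the synthetic sense. As applications, we obtain Minty's extension theorem on spheres and on Wasserstein spaces, and show that it fails for the Coulomb cost.
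\end{abstract}

\section{Introduction}

\emph{Abstract convex analysis} replaces the pairing between a linear space and its dual by a function $c:X\times Y\to\RR$, called a coupling. A good part of the classical theory needs no assumption on $c$. This is true of conjugation, of Rockafellar's construction of antiderivatives and, as Bartz and Reich showed in \cite{BR}, of the existence of optimal antiderivatives. Results about \emph{maximal} monotonicity are another matter. It is observed in \cite[Section 5]{BR} that a $c$-subdifferential may fail to be maximal $c$-monotone. In \cite[Section 6]{BR}, the minimality of the Fitzpatrick function within the Fitzpatrick family is available only for the classical pairing, and a minimality property among antiderivatives is proved in its place. Our aim is to find out which couplings support the classical theory of maximal monotone mappings.

We begin with the relevant notions. For $z=(x,y)$ and $z'=(x',y')$ in $X\times Y$, we put
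$$
\delta(z,z'):=c(x,y)+c(x',y')-c(x,y')-c(x',y).
$$

\begin{definition}[$c$-monotonicity and $c$-convexity]
A set $G\subset X\times Y$ is $c$-monotone if $\delta\geq0$ on $G\times G$, and maximal $c$-monotone if no larger set is $c$-monotone. The same terms apply to a mapping $T:X\rightrightarrows Y$ through its graph $G(T)$. We write $g^c(x)=\sup_y[c(x,y)-g(y)]$ and $f^c(y)=\sup_x[c(x,y)-f(x)]$. A proper function of the form $f=g^c$ is $c$-convex, and its $c$-subdifferential is $\partial_cf(x)=\{y\mid f(x)+f^c(y)=c(x,y)\}$.
\end{definition}

\begin{definition}[Fitzpatrick function and family \cite{Pen,BR}]
A proper function on $X\times Y$ is $C$-convex if it is a supremum of functions $(x,y)\mapsto c(x,v)+c(u,y)-r$, where $(u,v)\in X\times Y$ and $r\in\RR$. For a $c$-monotone mapping $T$ with nonempty graph, we set
\begin{align*}
F_{[c,T]}(x,y)&:=\sup_{(u,v)\in G(T)}[c(x,v)+c(u,y)-c(u,v)],\\
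\cF_{[c,T]}&:=\{h\mid h\text{ is $C$-convex},\ h\geq c,\ h=c\text{ on }G(T)\}.
\end{align*}
\end{definition}

We study the following three properties of a coupling.
\begin{itemize}
\item[(R)] The $c$-subdifferential of every $c$-convex function is maximal $c$-monotone.
\item[(M)] Every maximal $c$-monotone mapping has domain $X$. Equivalently, every $c$-monotone mapping has a $c$-monotone extension which is defined everywhere.
\item[(F)] For every $c$-monotone mapping $T$ and every $h\in\cF_{[c,T]}$, we have $F_{[c,T]}\leq h$.
\end{itemize}
For the inner product on compact convex sets, these are theorems of Rockafellar \cite{Roc}, of Minty \cite{Min} and Debrunner and Flor \cite{DF}, and of Fitzpatrick \cite{Fit}, respectively. Except in Section 3, we work in the customary setting of the regularity theory of optimal transport, where the cost function is $-c$.

\begin{definition}[regular coupling]
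Let $X,Y\subset\RR^n$ be compact sets with nonempty interiors. We call $c$ regular if it is smooth in a neighborhood of $X\times Y$, the matrix $D_xD_yc$ is invertible on $X\times Y$, and each of the maps $D_xc(x,\cdot):Y\to\RR^n$ and $D_yc(\cdot,y):X\to\RR^n$ is injective and has a convex image.
\end{definition}

Let $z=(x,y)$ and let $p\mapsto y(p)$ be the inverse of $D_xc(x,\cdot)$. Up to a positive factor, the Ma--Trudinger--Wang tensor, or cross-curvature, at $z$ is the biquadratic form
\begin{equation}\label{Q}
Q_z(s,t):=\tfrac14D_p^2\Big(D_x^2c(x,y(p))[s,s]\Big)[t,t]\Big|_{p=D_xc(x,y)},\qquad s,t\in\RR^n.
\end{equation}

\begin{definition}[curvature conditions]
A family $(s_i,t_i)_{i=0}^n$ in $\RR^n\times\RR^n$ is null if $\ip{s_i}{t_j}+\ip{s_j}{t_i}=0$ for all $i,j$. The following conditions are required at every $z\in X\times Y$:
\begin{itemize}
\item[] {\rm(MTW)}\quad $Q_z(s,t)\geq0$ whenever $\ip st=0$;
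\item[] {\rm(N)}\quad $\sum_{i,j}Q_z(s_i,t_j)\geq0$ for every null family;
\item[] {\rm(NNCC)}\quad $Q_z(s,t)\geq0$ for all $s$ and $t$.
\end{itemize}
We say that {\rm(N)} is strict at $z$ if the sum is positive unless all the $s_i$ or all the $t_i$ vanish.
\end{definition}

The first condition is the weak Ma--Trudinger--Wang condition (A3w) of \cite{MTW,TW}, and the last is the nonnegative cross-curvature of Kim and McCann \cite{KM1,KM2}. Condition (N) appears to be new. A null family spans a totally null subspace for the Kim--McCann metric, so (N) is reminiscent of the isotropic curvature condition of Micallef and Moore \cite{MM}. Finally, we add a flat factor to $c$ by setting
$$
c^+((x,a),(y,b)):=c(x,y)+ab .
$$
Our main result is the following one.

\begin{theorem}\label{main}
Let $c$ be a regular coupling.
\begin{itemize}
\item[(A)] {\rm(R)} holds if and only if {\rm(MTW)} holds.
\item[(B)] {\rm(F)} holds if and only if {\rm(NNCC)} holds, and this is the case if and only if $c^+$ has property {\rm(M)} on $(X\times[-1,1])\times(Y\times[-1,1])$.
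\item[(C)] {\rm(NNCC)} $\Rightarrow$ {\rm(M)} $\Rightarrow$ {\rm(N)} $\Rightarrow$ {\rm(MTW)}. For each $n\geq2$, none of these implications can be reversed.
\item[(D)] If {\rm(N)} is strict at $(x,y)$, then {\rm(M)} holds on the product of the closed balls of radius $r$ about $x$ and $y$, for all small $r$.
\item[(E)] For each $n\geq 2$, there is a regular coupling for which {\rm(N)} is strict at every point and {\rm(M)} fails. Hence no condition on the germs of $c$ characterizes {\rm(M)}.
\end{itemize}
In particular, {\rm(F)} $\Rightarrow$ {\rm(M)} $\Rightarrow$ {\rm(R)}, and both implications are strict when $n\geq2$.
\end{theorem}

In Section 2 we introduce the coordinates in which we compute. In Section 3 we characterize the extension property of $c^+$ without any smoothness assumption. In Section 4 we show that (M) is equivalent to surjectivity, to the solvability of resolvent-type inclusions, and to a comparison property of $n+1$ points. By (E), an exact criterion has to be nonlocal, as this one is. We also deduce Minty's parametrization of maximal $c$-monotone sets. In Section 5 we prove (D) and (E) and examine the power costs. Sections 6 and 7 deal with (R) and (F).

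Fitzpatrick functions for general couplings were introduced by Penot \cite{Pen}; see also \cite{BuR,EM} for abstract monotonicity. Ghoussoub and Moameni \cite{GhM} represented maximal $c$-monotone sets by selfdual Lagrangians. McCann, Pass and Warren \cite{MPW} proved that $c$-monotone sets are locally \emph{contained} in $n$-dimensional Lipschitz manifolds; see also \cite{GuM}. Curvature entered $c$-convex analysis through Loeper's theorem \cite{Loe} that (MTW) is equivalent to the connectedness of the values of $c$-subdifferentials, and through the theorem of Figalli, Kim and McCann \cite{FKM} that (NNCC) is equivalent to the convexity of the set of $c$-convex functions. We are not aware of earlier results which relate (R), (M) or (F) to curvature.

\section{Preliminaries on Regular Couplings}

Fix $z=(x,y)$ and let $E$ be the derivative of $D_yc(\cdot,y)$ at $x$. The \emph{normal coordinates at $z$} of a point $(x',y')$ are
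$$
s=E^{-1}\big(D_yc(x',y)-D_yc(x,y)\big),\qquad t=D_xc(x,y')-D_xc(x,y).
$$
They range over convex bodies $X_z$ and $Y_z$ which contain $0$. We identify points with their coordinates and put $c_z(s,t):=\delta(z,(x',y'))$. This function differs from $c$ by a function of $x'$ plus a function of $y'$. Therefore $c_z$ and $c$ have the same $\delta$ and the same graphs of subdifferentials. Direct differentiation gives
$$
c_z(0,t)=c_z(s,0)=0,\qquad D_sc_z(0,t)=t,\qquad D_tc_z(s,0)=s
$$
and
\begin{equation}\label{A}
A_z(s,t):=\tfrac12D_s^2c_z(0,t)[s,s]=\tfrac12\big(D_x^2c(x,y')-D_x^2c(x,y)\big)[s,s]+(\text{a term linear in }t).
\end{equation}
Thus $Q_z(s,t)=\frac14D_s^2D_t^2c_z(0,0)[s,s,t,t]$. Interchanging $X$ and $Y$ changes the coordinates by linear maps which preserve $\ip st$, so our curvature conditions are symmetric in $X$ and $Y$. Applying Taylor's formula to $c_z-\ip st$ in each variable, we find a constant $K$, independent of $z$, such that on $X_z\times Y_z$,
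\begin{equation}\label{taylor}
|c_z(s,t)-\ip st|\leq K|s|^2|t|^2,\qquad |c_z(s,t)-\ip st-Q_z(s,t)|\leq K|s|^2|t|^2(|s|+|t|).
\end{equation}

The next lemma is due to Loeper \cite{Loe} and to Kim and McCann \cite{KM1,KM2}. We include a proof, following Kim and McCann, because we use it up to the boundary.

\begin{lemma}[maximum principle]\label{lmp}
Let $(s,t)\in X_z\times Y_z$. For $0\leq b\leq 1$, let $g(b)=c_z(s,bt)$, or let $g(b)=c_z(bs,t)$.
\begin{enumerate}
\item Under {\rm(NNCC)}, $g$ is convex. Moreover, $c_z$ is convex in $s$ and in $t$ separately.
\item Under {\rm(MTW)}, if $g'(b_0)\geq0$, then $g'\geq0$ on $[b_0,1]$. Consequently, $\ip st\geq0$ implies $c_z(s,t)\geq0$, and if $b>0$ and $g(b)\geq0$, then $g'(b)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, we consider $g(b)=c_z(s,bt)$. Let $x'$ and $y_b$ be the points with coordinates $s$ and $bt$. Fix $b$, let $x_a$, $0\leq a\leq1$, be the path from $x$ to $x'$ along which $D_yc(x_a,y_b)$ is affine, and set
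$$
h(a)=\tfrac{d^2}{d\beta^2}c(x_a,y_\beta)\big|_{\beta=b}=D_y^2c(x_a,y_b)[\dot y_b,\dot y_b]+\ip{D_yc(x_a,y_b)}{\ddot y_b}.
$$
Then $g''(b)=h(1)-h(0)$, and $h'(0)=0$ because $D_xc(x,y_\beta)$ is affine in $\beta$. The last term in $h$ is affine in $a$. Formula \eqref{Q}, with $X$ and $Y$ interchanged, therefore gives
$$
g''(b)=4\int_0^1(1-a)Q_{(x_a,y_b)}(\dot x_a,\tau_a)\,da,\qquad \tau_a=\tfrac{d}{d\beta}D_xc(x_a,y_\beta)\big|_{\beta=b}.
$$
Under (NNCC) we get $g''\geq0$. The computation applies to any segment in $Y_z$, which proves 1. Next, $\ip{\dot x_a}{\tau_a}=\ip{D_yc(x',y_b)-D_yc(x,y_b)}{\dot y_b}=g'(b)$. Under (MTW), splitting $\tau$ into components parallel and orthogonal to $\sigma$ shows that $Q(\sigma,\tau)\geq-K'|\ip\sigma\tau||\sigma||\tau|$ for a constant $K'$. Hence $g''\geq-K''|g'|$ for a constant $K''$, and $g'$ cannot pass from $0$ to a negative value. The consequences follow since $g(0)=0$ and $g'(0)=\ip st$.
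\end{proof}

\section{Extending $c$-Monotone Mappings: Arbitrary Couplings}

In this section only, $X$ is any nonempty set and $Y$ is a compact topological space. The first assertion below is the synthetic notion of nonnegative cross-curvature of L\'eger, Todeschi and Vialard \cite{LTV}, written for the cost $-c$ with the variables interchanged.

\begin{theorem}\label{abstract}
Suppose that $c(x,\cdot)$ is continuous for every $x\in X$. The following assertions are equivalent:
\begin{enumerate}
\item For all $x\in X$, $y_0,y_1\in Y$ and $\lambda\in(0,1)$, there is $y\in Y$ such that for every $u\in X$,
\begin{equation}\label{syn}
c(u,y)-c(x,y)\leq(1-\lambda)[c(u,y_0)-c(x,y_0)]+\lambda[c(u,y_1)-c(x,y_1)].
\end{equation}
\item Given $\xi\in X\times\RR$, every finite $c^+$-monotone subset of $(X\times\RR)\times(Y\times\RR)$ has a $c^+$-monotone extension which contains a point of the form $(\xi,\eta)$.
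\end{enumerate}
In this case, $c$ has property {\rm(M)}.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Let $\{(\xi_i,\eta_i)\}_{i=1}^m$ be $c^+$-monotone, and let $I$ be a compact interval with $\eta_i\in Y\times I$ for all $i$. Put $v_i(\eta)=c^+(\xi_i,\eta)-c^+(\xi,\eta)$. The set
$$
D=\{(v_i(\eta))_{i=1}^m\mid\eta\in Y\times I\}+[0,\infty)^m
$$
is closed by compactness, and convex by \eqref{syn}. We have to show that $(v_i(\eta_i))_i\in D$. If not, separation yields $\lambda_i\geq0$ with sum $1$ such that $\sum_i\lambda_iv_i(\eta_i)<\sum_i\lambda_iv_i(\eta)$ for every $\eta\in Y\times I$. Taking $\eta=\eta_j$ and averaging with the weights $\lambda_j$, we get
$$
\sum_i\lambda_ic^+(\xi_i,\eta_i)<\sum_{i,j}\lambda_i\lambda_jc^+(\xi_i,\eta_j).
$$
Averaging the monotonicity inequalities with the weights $\lambda_i\lambda_j$ gives the opposite inequality.

$2\Rightarrow1$. Let $U\subset X$ be finite and put $a(u)=c(u,y_0)-c(u,y_1)$. The points $((u,j),(y_j,a(u)))$, where $u\in U$ and $j\in\{0,1\}$, form a $c^+$-monotone set. Indeed, the monotonicity inequality is an equality for any two of them. An extension at $\xi=(x,\lambda)$ provides $(y,b)$ such that
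$$
[c(u,y_j)-c(x,y_j)]-[c(u,y)-c(x,y)]+(\lambda-j)(b-a(u))\geq0
$$
for all $u\in U$ and $j=0,1$. Averaging over $j$ with the weights $1-\lambda$ and $\lambda$ removes the last term and gives \eqref{syn} on $U$. By compactness, a single $y$ serves all $u\in X$.

Finally, let $G$ be $c$-monotone and $x\in X$. Applying 2 with the real coordinates of $\xi$ and of the given set equal to $0$, we see that the closed sets $\{y\mid\delta((x,y),z')\geq0\}$, $z'\in G$, have the finite intersection property. Hence they have a common point.
\end{proof}

It is proved in \cite{LTV} that assertion 1 holds for $c=-d^2$ on round spheres and their products, and that it passes from a squared distance to the corresponding squared Wasserstein distance. We thus obtain the following corollary.

\begin{corollary}
Let $Z$ be a finite product of round spheres or a compact convex subset of $\RR^n$. Then {\rm(M)} holds for $c=-d^2$ on $Z\times Z$, and for $c=-W_2^2$ on pairs of Borel probability measures on $Z$.
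\end{corollary}

For the coupling $c=-d$ of \cite[Section 5]{BR}, inequality \eqref{syn} holds with $y=x$. This agrees with the observation made there that the identity can be adjoined to any $-d$-monotone mapping.

\section{Minty's Theorem for Regular Couplings}

From now on $c$ is regular. We first extract a quantitative consequence of (M). The idea is to place the vertices of a simplex on the graph of a skew mapping, where monotonicity holds with no room to spare.

\begin{proposition}[an obstruction to extension]\label{obstruction}
Assume {\rm(M)} and let $z$ be an interior point of $X\times Y$. Let $s_0,\dots,s_n\in\RR^n$ and $\lambda_i\geq0$ satisfy $\sum\lambda_i=1$ and $\sum\lambda_is_i=0$. Let $\Omega$ be a skew matrix such that each $t_i=\Omega s_i$ is an interior point of $Y_z$. Then
\begin{equation}\label{obs}
\sum_{i,j}\lambda_i\lambda_jA_z(s_i,t_j)\geq0 .
\end{equation}
\end{proposition}

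\begin{proof}
By continuity, we may assume that the $s_i$ are affinely independent and all the $\lambda_i$ are positive. Write $A_{ij}=A_z(s_i,t_j)$ and fix $\eta>0$. A quadratic form can be prescribed arbitrarily on the edges of a simplex, so there is a symmetric matrix $B$ with
$$
\ip{s_i-s_j}{B(s_i-s_j)}+A_{ii}+A_{jj}-A_{ij}-A_{ji}=\eta\qquad(i\neq j).
$$
For small $\eps>0$, let $z_i=(\eps s_i,t_i+\eps Bs_i)$ and
\begin{equation}\label{cij}
c_{ij}:=c_z(\eps s_i,t_j+\eps Bs_j)=\eps\ip{s_i}{\Omega s_j}+\eps^2\big(\ip{s_i}{Bs_j}+A_{ij}\big)+O(\eps^3).
\end{equation}
Since $\Omega$ is skew, $c_{ii}=O(\eps^2)$ and $\delta(z_i,z_j)=\eta\eps^2+O(\eps^3)$ for $i\neq j$. Thus $\{z_i\}$ is $c$-monotone. By (M), there is $t\in Y_z$ with $\delta((0,t),z_i)\geq0$, that is, $c_z(\eps s_i,t)\leq c_{ii}$, for every $i$.

Since $Y_z$ is bounded, \eqref{taylor} gives $\ip{s_i}t\leq O(\eps)$ for every $i$. The origin is interior to the simplex, and so $t=O(\eps)$. Using \eqref{taylor} again, we get $\sum_i\lambda_ic_{ii}\geq\sum_i\lambda_ic_z(\eps s_i,t)=O(\eps^4)$. Therefore
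$$
\sum_{i,j}\lambda_i\lambda_jc_{ij}=\sum_i\lambda_ic_{ii}-\frac12\sum_{i,j}\lambda_i\lambda_j\delta(z_i,z_j)\geq-\frac{\eta}{2}\eps^2+O(\eps^3).
$$
By \eqref{cij}, the left-hand side is $\eps^2\sum\lambda_i\lambda_jA_{ij}+O(\eps^3)$. We let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{corollary}\label{chain}
We have {\rm(NNCC)} $\Rightarrow$ {\rm(M)} $\Rightarrow$ {\rm(N)} $\Rightarrow$ {\rm(MTW)}. Moreover, {\rm(NNCC)} holds if and only if $c^+$ has property {\rm(M)} on $(X\times[-1,1])\times(Y\times[-1,1])$.
\end{corollary}

\begin{proof}
By Lemma \ref{lmp}, (NNCC) implies \eqref{syn}, and hence (M). Condition (MTW) is the case of (N) in which only one pair is nonzero.

Assume (M). We replace $\Omega$ by $\theta\Omega$ in \eqref{obs}, divide by $\theta^2$ and let $\theta\to0$. This gives $\sum\lambda_i\lambda_jQ_z(s_i,\Omega s_j)\geq0$. The sum depends on the $s_i$ and the $\lambda_i$ only through $\sum\lambda_is_i\otimes s_i$. Every positive semidefinite matrix arises in this way from a linear image of a regular simplex. Hence
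\begin{equation}\label{skew}
\sum_{i,j}Q_z(s_i,\Omega s_j)\geq0
\end{equation}
for every finite family $(s_i)$, every skew $\Omega$ and, by continuity, every $z$. A family with one member gives (MTW).

Now let $(s_i,t_i)$ be any null family. An orthogonal transformation acting on the index $i$ preserves nullity, as well as $\sum s_i\otimes s_i$ and $\sum t_i\otimes t_i$. We may thus assume that the $s_i$ with $i<r$ are linearly independent and that the others vanish. Nullity provides a skew $\Omega$ with $\Omega s_i=t_i$ for $i<r$, and shows that $\ip{s_i}{t_j}=0$ for $i<r\leq j$. So \eqref{skew} and (MTW) imply (N).

The coupling $c^+$ is regular, and its curvature at $((x,a),(y,b))$ on the pair $((s,\sigma),(t,\tau))$ is $Q_{(x,y)}(s,t)$. So (NNCC) passes from $c$ to $c^+$ and yields (M) for $c^+$. Conversely, (M) for $c^+$ implies (MTW) for $c^+$. Choosing $\sigma=1$ and $\tau=-\ip st$, as in the discussion of products in \cite{KM2}, we get (NNCC) for $c$.
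\end{proof}

We now show that the usual forms of Minty's theorem stand or fall together. In the classical case, assertion 3 with $\varphi(y)=w-y$ expresses the surjectivity of $I+T$.

\begin{theorem}\label{minty}
For a regular coupling, the following assertions are equivalent:
\begin{enumerate}
\item Every maximal $c$-monotone mapping has domain $X$.
\item Every maximal $c$-monotone mapping has range $Y$.
\item For every maximal $c$-monotone $T$ and every continuous $\varphi:Y\to X$, there is $y$ with $y\in T(\varphi(y))$.
\item If $z\in X\times Y$, the points $z_i=(s_i,t_i)$, $0\leq i\leq n$, written in normal coordinates at $z$, form a $c$-monotone set, and $0\in\operatorname{conv}\{t_i\}$, then $\delta(z,z_i)\geq0$ for some $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
$4\Rightarrow3$. We follow the fixed point argument of \cite{DF}. If 3 fails, then by maximality the open sets $\{y\mid\delta((\varphi(y),y),z')<0\}$, $z'\in G(T)$, cover $Y$. Take a finite subcover, given by points $z_i=(x_i,y_i)$, and a subordinate partition of unity $(\lambda_i)$. Define $\Phi:Y\to Y$ by
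$$
D_xc(\varphi(y),\Phi(y))=\sum_i\lambda_i(y)D_xc(\varphi(y),y_i).
$$
By regularity, $\Phi$ is well defined and continuous, and $Y$ is homeomorphic to a convex body. So $\Phi$ has a fixed point $y$. At $z=(\varphi(y),y)$ we have $\sum\lambda_i(y)t_i=0$, and $\delta(z,z_i)<0$ whenever $\lambda_i(y)>0$. By Carath\'eodory's theorem, this contradicts 4.

$3\Rightarrow1$. Take $\varphi$ constant.

Let $4'$ denote assertion 4 with $0\in\operatorname{conv}\{s_i\}$ in place of $0\in\operatorname{conv}\{t_i\}$. We claim that $1\Rightarrow4'$. Suppose that $\sum\lambda_is_i=0$ for convex weights $\lambda_i$ and that $c_z(s_i,t_i)<0$ for all $i$. By 1, there is $t$ with $c_z(s_i,t)\leq c_z(s_i,t_i)<0$ for all $i$. Corollary \ref{chain} gives (MTW), and so Lemma \ref{lmp} gives $\ip{s_i}t<0$ for all $i$. This is impossible.

We have proved $4\Rightarrow3\Rightarrow1\Rightarrow4'$. Interchanging $X$ and $Y$, we get $4'\Rightarrow2\Rightarrow4$.
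\end{proof}

\begin{corollary}[Minty's parametrization]
Assume {\rm(M)}. Let $G$ be maximal $c$-monotone and let $z\in G$ be an interior point of $X\times Y$. In normal coordinates at $z$, the map $(s,t)\mapsto s+t$ is a bi-Lipschitz homeomorphism of a neighborhood of $z$ in $G$ onto a neighborhood of $0$ in $\RR^n$. Thus, in the interior of $X\times Y$, the set $G$ is an $n$-dimensional Lipschitz manifold without boundary.
\end{corollary}

\begin{proof}
The first step is taken from \cite{MPW}. Since $D_sD_tc_z(0,0)=I$, the difference $(\Delta s,\Delta t)$ of two points of $G$ near $z$ satisfies $\ip{\Delta s}{\Delta t}\geq-\frac12|\Delta s||\Delta t|$. Hence $|\Delta s+\Delta t|^2\geq\frac12(|\Delta s|^2+|\Delta t|^2)$.

Next, choose $r>0$ so that the ball $\{|s|\leq r\}$ lies in $X_z$ and $Kr|t|\leq\frac12$ on $Y_z$. Let $\Pi$ be the projection onto this ball and let $|w|<r/4$. By Theorem \ref{minty}, there is $(s,t)\in G$ with $s=\Pi(w-t)$, which is a positive multiple of $w-t$. Now $c_z(s,t)\geq0$ and \eqref{taylor} give $\ip{w-t}t\geq-\frac12|w-t||t|$, so $|t|\leq3|w|$. Therefore $|w-t|<r$ and $s+t=w$, with $(s,t)$ close to $0$ when $w$ is.
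\end{proof}

\section{Null Curvature and the Nonlocality of Minty's Theorem}

The necessary condition (N) is also sufficient in the small, as soon as it is strict. This is part (D) of Theorem \ref{main}.

\begin{theorem}\label{local}
Suppose that {\rm(N)} is strict at $\bar z=(\bar x,\bar y)$. For all small $r$, the restriction of $c$ to the product of the closed balls of radius $r$ about $\bar x$ and $\bar y$ is regular and has property {\rm(M)}.
\end{theorem}

\begin{proof}
Local diffeomorphisms with uniform bounds on their second derivatives and on their inverse derivatives map small balls onto convex sets. So the restrictions are regular, and \eqref{taylor} holds with one constant $K$ for all small $r$.

Suppose that assertion 4 of Theorem \ref{minty} fails for a sequence $r\to0$. We then have points $z\to\bar z$ and $z_i=(s_i,t_i)=O(r)$, and convex weights $\lambda_i$ with $\sum\lambda_it_i=0$, such that the numbers $c_{ij}=c_z(s_i,t_j)$ satisfy
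$$
c_{ij}+c_{ji}\leq c_{ii}+c_{jj}<0\qquad\text{for all }i,j.
$$
Put $\sigma^2=\sum\lambda_i|s_i|^2$, $\tau^2=\sum\lambda_i|t_i|^2$ and $e_{ij}=c_{ij}-\ip{s_i}{t_j}$. Then
\begin{equation}\label{neg}
\sum\lambda_i\lambda_je_{ij}=\sum\lambda_i\lambda_jc_{ij}<0,\qquad \sum\lambda_i\lambda_j|e_{ij}|\leq K\sigma^2\tau^2 .
\end{equation}
In particular, $\sigma\tau>0$. Since all the numbers $c_{ij}+c_{ji}$ have the same sign, \eqref{neg} gives $\sum\lambda_i\lambda_j|c_{ij}+c_{ji}|\leq2K\sigma^2\tau^2$. So $\omega_{ij}=\ip{s_i}{t_j}+\ip{s_j}{t_i}$ satisfies $\sum\lambda_i\lambda_j|\omega_{ij}|\leq4K\sigma^2\tau^2$. As $\omega_{ij}=O(r^2)$, it follows that $\sum\lambda_i\lambda_j\omega_{ij}^2=O(r^2)\sigma^2\tau^2$.

Let $u_i=\sqrt{\lambda_i}\,s_i/\sigma$ and $v_i=\sqrt{\lambda_i}\,t_i/\tau$. The last estimate, together with \eqref{taylor} and \eqref{neg}, yields
$$
\sum|u_i|^2=\sum|v_i|^2=1,\qquad\sum_{i,j}\big(\ip{u_i}{v_j}+\ip{u_j}{v_i}\big)^2=O(r^2),\qquad\sum_{i,j}Q_z(u_i,v_j)\leq O(r).
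$$
A subsequential limit is a null family which contradicts strictness at $\bar z$.
\end{proof}

The repulsive power costs, which are among the basic examples of the theory initiated in \cite{MTW}, already separate our three properties. The Coulomb cost $1/|x-y|$ corresponds to $m=-1$.

\begin{example}[power costs]\label{power}
Let $n\geq2$ and $c(x,y)=|x-y|^m/m$, where $-2\leq m<1$ and $m\neq0$. At every point with $x\neq y$, condition {\rm(MTW)} holds and {\rm(NNCC)} fails. Condition {\rm(N)} is strict if $m>0$ and fails if $m<0$. Thus {\rm(M)} holds on products of small balls if $m>0$. If $m<0$, it fails on every product of disjoint sets on which $c$ is regular.
\end{example}

\begin{proof}
With $p=D_xc$ and $\gamma=(2-m)/(1-m)>0$, we have
$$
D_x^2c[s,s]=|p|^\gamma|s|^2+(m-2)|p|^{\gamma-2}\ip ps^2 .
$$
By homogeneity and rotation invariance, we may compute at $p=e_1$. Write $s=(s_1,s')$, $t=(t_1,t')$ and $\mu=1-m$. Differentiating twice, we obtain
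$$
\frac4\gamma Q=|s'|^2|t'|^2+\mu^{-1}|s'|^2t_1^2+\mu s_1^2|t'|^2-s_1^2t_1^2-4s_1t_1\ip{s'}{t'}-2\mu\ip{s'}{t'}^2 .
$$
We take $\sqrt\mu\,s_1$ and $t_1/\sqrt\mu$ as new first coordinates. This preserves $\ip st$, and the right-hand side becomes
\begin{equation}\label{Qm}
|s|^2|t|^2-2\ip st^2+2m\ip{s'}{t'}^2 .
\end{equation}
It is negative at $s=t=e_1$. If $\ip st=0$, then $|\ip{s'}{t'}|=|s_1t_1|$, so both are at most $\frac12|s||t|$. Hence (MTW) holds for $m\geq-2$. For the null family with nonzero pairs $(e_1,e_2)$ and $(e_2,-e_1)$, the sum of \eqref{Qm} equals $2m$. So (N) fails for $m<0$.

For any null family, the matrix $(\ip{s_i}{t_j})$ is skew, so its nonzero singular values occur in equal pairs. The square of its trace norm is therefore at least $2\sum\ip{s_i}{t_j}^2$. It is also at most $\sum|s_i|^2\sum|t_j|^2$. Hence the first two terms of \eqref{Qm} have a nonnegative sum. If $m>0$ and the total is zero, then all the $\ip{s_i'}{t_j'}$ vanish. The skew matrix then has rank at most one, so it is zero, and $\sum|s_i|^2\sum|t_j|^2=0$. Thus (N) is strict.
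\end{proof}

In Riemannian comparison geometry, local curvature bounds have global consequences. For (M) this is false, as the next theorem, part (E) of Theorem \ref{main}, shows. The situation resembles the nonlocality of quasiconvexity discovered by Kristensen \cite{Kri}.

\begin{theorem}\label{nonlocal}
For each $n\geq2$, there is a regular polynomial coupling on a product of two balls for which {\rm(N)} is strict everywhere and {\rm(M)} fails.
\end{theorem}

\begin{proof}
Write $x=(x_1,x_2,x'')$, and similarly for other vectors. Let $X$ be the closed unit ball. Let $Y$ be a closed ball in the half-space $\{y_2\geq0\}$ which contains in its interior the points
$$
y^0=(-1,\tfrac1{32},0),\qquad y^1=(1,\tfrac{33}{32},0),\qquad y^2=(5,\tfrac1{32},0).
$$
We set $c(x,y)=\ip xy+\eps k(x,y)$, where
$$
k(x,y)=y_1^2y_2x_2^2+\tfrac23y_1^3x_1x_2+\tfrac1{100}|x|^2|y|^2+\Lambda\big(|x''|^2|y|^2+|x|^2|y''|^2\big).
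$$
For fixed $\Lambda$ and small $\eps>0$, the maps $D_xc(x,\cdot)$ and $D_yc(\cdot,y)$ are $C^2$-close to the identity, and so $c$ is regular. By \eqref{Q}, $Q_z=\eps Q^0_y+O(\eps^2)$, where $Q^0_y(s,t)=\frac12D_y^2k(s,y)[t,t]$ equals
$$
y_2s_2^2t_1^2+2y_1s_2t_1(s_1t_1+s_2t_2)+\tfrac1{100}|s|^2|t|^2+\Lambda\big(|s''|^2|t|^2+|s|^2|t''|^2\big).
$$
Consider the compact set of null families with $\sum|s_i|^2=\sum|t_i|^2=1$. Suppose first that all the $s_i''$ and $t_i''$ vanish. We claim that
$$
\sum_{i,j}s_{i,2}\,t_{j,1}\ip{s_i}{t_j}=0 .
$$
If the $s_i$ span the plane, then nullity forces $t_i=\kappa(s_{i,2},-s_{i,1},0)$ for some $\kappa$, and the summand is skew in $(i,j)$. Otherwise, the skew matrix $(\ip{s_i}{t_j})$ has rank at most one and vanishes. This proves the claim. Hence $\sum Q^0_y(s_i,t_j)\geq\frac1{100}$ for such families. For all the other families, the coefficient of $\Lambda$ in the sum is positive. By compactness, we can fix $\Lambda$ so that the sum has a positive lower bound for all the families and all $y\in Y$. Then (N) is strict on $X\times Y$ when $\eps$ is small.

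Now take the weights $(\lambda_0,\lambda_1,\lambda_2)=(\frac34,\frac18,\frac18)$, with any remaining weights and vectors equal to zero. The barycenter of the $y^i$ is $\bar y=(0,\frac5{32},0)$. Let $z=(0,\bar y)$. Since $D_xc(0,y)=y$, the coordinates of the $y^i$ are $t_i=y^i-\bar y$. Put $s_i=(-t_{i,2},t_{i,1},0)$, so that $t_i=\Omega s_i$ with $\Omega$ skew. We have
$$
\sum\lambda_is_{i,2}^2=4,\qquad\sum\lambda_is_{i,1}s_{i,2}=-\tfrac18,\qquad\sum\lambda_i(y^i_1)^2y^i_2=\tfrac14,\qquad\sum\lambda_i(y_1^i)^3=15
$$
and $\sum\lambda_i|s_i|^2=\sum\lambda_i|t_i|^2=\frac{263}{64}$. The linear term in \eqref{A} averages to zero. Therefore
$$
\frac1\eps\sum\lambda_i\lambda_jA_z(s_i,t_j)=\sum\lambda_i\lambda_j\big[k(s_i,y^j)-k(s_i,\bar y)\big]=1-\frac54+\frac1{100}\Big(\frac{263}{64}\Big)^2<0 .
$$
By Proposition \ref{obstruction}, (M) fails.
\end{proof}

By Theorem \ref{local}, every germ of this coupling is a germ of a coupling with property (M). Corollary \ref{chain}, Example \ref{power} and Theorem \ref{nonlocal} prove part (C) of Theorem \ref{main}.

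\section{Maximal Monotonicity of $c$-Subdifferentials}

In this section we prove part (A) of Theorem \ref{main}. The difficult direction is the necessity of (MTW). We have to produce a $c$-subdifferential with a hole, and a point in the hole which is in monotone relations with the entire graph. We do this first for the model coupling
$$
c_0(s,t):=\ip st-\tfrac{17}4s_1^2t_2^2,\qquad s,t\in\RR^n,\quad n\geq2 .
$$

\begin{lemma}[a model subdifferential with a hole]\label{model}
There are continuous functions $f_0,g_0:\RR^n\to\RR$ with $f_0(s)+g_0(t)\geq c_0(s,t)$ for all $s$ and $t$, and with the following properties. Call $s$ and $t$ partners when equality holds.
\begin{enumerate}
\item Every $s$ has a partner $t$ and every $t$ has a partner $s$. These can be chosen to be bounded on bounded sets.
\item If $s\neq0$ and $t\neq0$ are partners, then $c_0(s,t)>0$.
\item $f_0(0)=g_0(0)=\frac12$ and $f_0(\pm s^*)=g_0(\pm t^*)=-\frac12$, where $s^*=(1,\frac32,0,\dots,0)$ and $t^*=(\frac32,1,0,\dots,0)$.
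\end{enumerate}
\end{lemma}

\begin{proof}
Let
$$
q(a,b)=1-a^2-b^2+\tfrac32ab,\qquad P(a,b)=\tfrac12-2a^2+a^4+\tfrac32ab-3a^3b .
$$
Expanding, we find that $P(a,b)+P(b,a)+\frac{17}4a^2b^2=q^2$. Put $q_\pm=\max\{\pm q,0\}$ and $W=P-\frac12q_-^2$. As a function of $b$, $W(a,b)$ is concave and $C^1$, it behaves like $-b^4/2$ at infinity, and it is affine where $q\geq0$. Define
$$
\psi(a,\sigma)=\max_b\,[\sigma b+W(a,b)],\qquad f_0(s)=\psi(s_1,s_2)+\tfrac12|s''|^2,\qquad g_0(t)=\psi(t_2,t_1)+\tfrac12|t''|^2 .
$$
With $a=s_1$ and $b=t_2$, we have
$$
f_0(s)+g_0(t)\geq s_2b+W(a,b)+t_1a+W(b,a)+\ip{s''}{t''}=c_0(s,t)+q_+(a,b)^2 .
$$
Hence $s$ and $t$ are partners if and only if
\begin{equation}\label{partners}
q(a,b)\leq0,\qquad s''=t'',\qquad s_2=3a^3-\tfrac32a+q\,\partial_bq,\qquad t_1=3b^3-\tfrac32b+q\,\partial_aq .
\end{equation}
The last two equations say that $b$ is a maximizer for $\psi(a,s_2)$ and that $a$ is a maximizer for $\psi(b,t_1)$.

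Given $s$, choose a maximizer $b$. If $q(a,b)>0$, then the maximized function is constant on the chord $\{b'\mid q(a,b')\geq0\}$, and we move $b$ to an endpoint. Now \eqref{partners} defines a partner $t$, which is bounded when $s$ is. By symmetry, 1 holds. For partners, substituting \eqref{partners} and using $a^2+b^2-1=\frac32ab-q$, we get
$$
c_0(s,t)=\tfrac14a^2b^2-2(a^2+b^2)\,q+|s''|^2\geq0 .
$$
This vanishes only if $s''=0$ and $(a,b)$ is $(\pm1,0)$ or $(0,\pm1)$, that is, only for the partners $(\pm s^*,0)$ and $(0,\pm t^*)$. This proves 2. Since $\psi(0,0)=\frac12$, it also proves 3.
\end{proof}

\begin{theorem}\label{rock}
A regular coupling has property {\rm(R)} if and only if it satisfies {\rm(MTW)}.
\end{theorem}

\begin{proof}
Assume (MTW). Let $f$ be $c$-convex and let $z=(x,y)$ be in $c$-monotone relations with $G(\partial_cf)$. By compactness, $f$ is finite and $\partial_cf$ has nonempty values. In normal coordinates at $z$, the function $\tilde f=f-c(\cdot,y)$ is $c_z$-convex, and hence Lipschitz. Fix $s\in X_z$ and let $b\in(0,1)$ be a point of differentiability of $b\mapsto\tilde f(bs)$. Choose $t$ with $(bs,t)\in G(\partial_cf)$. Up to an additive constant, $g(\beta)=c_z(\beta s,t)$ touches $\tilde f(\beta s)$ from below at $\beta=b$. By assumption $g(b)\geq0$, so Lemma \ref{lmp} gives $\frac d{db}\tilde f(bs)=g'(b)\geq0$. Integrating, we get $\tilde f(s)\geq\tilde f(0)$. Thus $y\in\partial_cf(x)$, and (R) holds.

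Now suppose that (MTW) fails. Then $n\geq2$, and it fails at an interior point $z$. After a linear change of the normal coordinates which preserves $\ip st$, we may assume that $Q_z(e_1,e_2)=-\frac{17}4$. For small $\rho>0$, let
$$
D=\operatorname{diag}(\rho,\rho^3,\rho^2,\dots,\rho^2),\qquad D'=\operatorname{diag}(\rho^3,\rho,\rho^2,\dots,\rho^2),\qquad\hat c(s,t)=\rho^{-4}c_z(Ds,D't).
$$
The coupling $\hat c$ is defined on $D^{-1}X_z\times D'^{-1}Y_z$. By \eqref{taylor}, $\hat c\to c_0$ uniformly on bounded sets as $\rho\to0$, and on the whole domain
\begin{equation}\label{hat}
|\hat c(s,t)-\ip st|\leq K|Ds/\rho|^2|D't/\rho|^2\leq K|s|^2|t|^2 .
\end{equation}
It suffices to find, for some $\rho$, a $\hat c$-convex function $f$ such that $\hat c\geq0$ on $G(\partial_{\hat c}f)$ and $(0,0)\notin G(\partial_{\hat c}f)$.

\emph{Step 1: a uniform bound.} For small $\rho$,
\begin{equation}\label{coer}
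\max_{|t|\leq1}\hat c(s,t)\leq L\quad\Longrightarrow\quad|s|\leq L+K(L+1)^2,
\end{equation}
and the same holds with $s$ and $t$ interchanged. Indeed, let $s\neq0$ and $\mu=|Ds|/\rho$. The vector $t$ with $D't=\rho^3Ds/|Ds|$ has $|t|\leq1$, and \eqref{hat} gives $\hat c(s,t)\geq\mu-K\rho^2|Ds|^2$. Since $Ds\in X_z$ is bounded, $\mu\leq L+1$. The choice $t=s/|s|$ now gives $|s|-K\mu^2\leq L$.

\emph{Step 2: the construction.} Let $B$ be a closed ball about $0$ of radius at least $3$, to be fixed in Step 3, and put $\eta=\max_{B\times B}|\hat c-c_0|$. Define $\gamma(0)=\frac14$, $\gamma=\max\{g_0,-\frac14\}$ on $B\setminus\{0\}$, and $\gamma=\infty$ outside $B$. Let $f=\gamma^{\hat c}$ and $g=f^{\hat c}$. Then $f\geq-\gamma(0)=-\frac14$ and $f(0)=-\inf\gamma=\frac14$. Hence $g\geq-f(0)=-\frac14$. Moreover, on $B$,
\begin{equation}\label{upper}
f\leq\max\{f_0+\eta,-\tfrac14\},\qquad g\leq\gamma\leq\max\{g_0,-\tfrac14\}.
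\end{equation}
By Lemma \ref{model}, there is $\kappa\in(0,1)$ such that, for small $\rho$, $f=-\frac14$ within distance $\kappa$ of $\pm s^*$ and $g=-\frac14$ within distance $\kappa$ of $\pm t^*$. In particular, $g(0)=-\inf f=\frac14$. So $f(0)+g(0)>0=\hat c(0,0)$, and $(0,0)\notin G(\partial_{\hat c}f)$.

\emph{Step 3: monotone relations.} Suppose that along a sequence $\rho\to0$ there are points with
$$
f(s)+g(t)=\hat c(s,t)<0 .
$$
Then $f(s),g(t)\in[-\frac14,\frac14]$. On the unit ball, $\gamma$ and $f$ are bounded above independently of $B$ once $\eta\leq1$. The definitions of $f$ and $g$, together with \eqref{coer}, thus show that eventually $|s|,|t|\leq r_0$, where $r_0$ does not depend on $B$. We fix $B$ so large that it contains the ball of radius $r_0$ and partners, on either side, of all the points of that ball. Along a subsequence, $s\to\bar s$, $t\to\bar t$, $f(s)\to\alpha$ and $g(t)\to\beta$, where $\alpha,\beta\leq\frac14$ and $\alpha+\beta=c_0(\bar s,\bar t)\leq0$.

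We have $t\neq0$, since $\hat c(s,0)=0$. Put $s'=\pm s^*+\kappa t/|t|$, with the sign chosen so that $\ip{\pm s^*}t\geq0$. Then $f(s')=-\frac14\leq f(s)$, and
$$
0>f(s)+g(t)\geq f(s)+\hat c(s',t)-f(s')\geq\kappa|t|-9K|t|^2 .
$$
Hence $\bar t\neq0$. In the same way, using $g$ near $\pm t^*$, we see that $\bar s\neq0$.

Let $t'\in B$ be a partner of $\bar s$. From $f(s)\geq\hat c(s,t')-\gamma(t')$ we obtain
$$
\alpha\geq c_0(\bar s,t')-\max\{g_0(t'),-\tfrac14\}.
$$
If $g_0(t')\leq-\frac14$, then $t'\neq0$, so $c_0(\bar s,t')>0$ and $\alpha>\frac14$, which is false. Therefore $\alpha\geq c_0(\bar s,t')-g_0(t')=f_0(\bar s)$. The same argument, applied to a partner of $\bar t$ and to the bound on $f$ in \eqref{upper}, gives $\beta\geq g_0(\bar t)$. Consequently $f_0(\bar s)+g_0(\bar t)\leq c_0(\bar s,\bar t)\leq0$. So $\bar s$ and $\bar t$ are nonzero partners with $c_0(\bar s,\bar t)\leq0$, contrary to Lemma \ref{model}.
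\end{proof}

\section{Minimality of the Fitzpatrick Function}

For $z=(x,y)$, let $\ell_z(x',y')=c(x',y)+c(x,y')-c(x,y)$. Then $F_{[c,T]}=\sup_{z\in G(T)}\ell_z$. Since singletons are $c$-monotone, (F) says that if $h$ is $C$-convex, $h\geq c$ and $h(z)=c(z)$, then $h\geq\ell_z$.

We write $\zeta=(s,t)$ and $w=(\sigma,\tau)$ in normal coordinates at $z$, and put
$$
C_z(\zeta,w):=c_z(s,\tau)+c_z(\sigma,t),\qquad[\zeta,w]:=\ip s\tau+\ip\sigma t .
$$
A function $h$ is $C$-convex exactly when $H=h-\ell_z$ is a proper supremum of functions $C_z(\cdot,w)-r$. Also $c-\ell_z=c_z$. So (F) asserts that, for every $z$ and every such supremum $H$,
\begin{equation}\label{F}
H\geq c_z\ \text{ and }\ H(0)=0\quad\Longrightarrow\quad H\geq0 .
\end{equation}
The following theorem, combined with Corollary \ref{chain}, completes the proof of Theorem \ref{main}.

\begin{theorem}\label{fitz}
A regular coupling has property {\rm(F)} if and only if it satisfies {\rm(NNCC)}.
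\end{theorem}

\begin{proof}
Under (NNCC), each $C_z(\cdot,w)$ is convex by Lemma \ref{lmp}, and so is $H$. If $H\geq c_z$ and $H(0)=0$, then $H(\zeta)\geq H(a\zeta)/a\geq c_z(a\zeta)/a\to0$ as $a\downarrow0$. This proves \eqref{F}.

Conversely, suppose that $Q_z(s_0,t_0)<0$. We may assume that $z$ is an interior point. After perturbing, rescaling and, if necessary, changing the sign of $t_0$, we may also assume that $\ip{s_0}{t_0}<0$ and that $e=(s_0,t_0)$ is a unit vector. Let $w_0=\theta(s_0,-t_0)$, so that $[e,w_0]=0$. By \eqref{taylor},
$$
C_z(\rho e,\pm w_0)=\rho^2\theta^2\big(2Q_z(s_0,t_0)+O(\rho+\theta)\big).
$$
We fix $\theta>0$ so small that this is at most a fixed negative multiple of $\rho^2$ for small $\rho$, and that the ball of radius $2\theta$ lies in $X_z\times Y_z$. Below, $\kappa_1,\kappa_2,\dots$ are positive constants independent of $\rho$.

Call $w$ \emph{admissible} if $C_z(\rho e,w)\leq-\rho^3$. The function $C_z(\rho e,\cdot)$ has Lipschitz constant $O(\rho)$. Hence, for small $\rho$, all the points within distance $\kappa_1\rho$ of $\pm w_0$ are admissible. Define
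$$
H(\zeta)=\sup_{w\in X_z\times Y_z}\Big[C_z(\zeta,w)-\max\{0,\,C_z(\rho e,w)+\rho^3\}\Big].
$$
Then $H(0)=0$ and $H(\rho e)\leq-\rho^3<0$. Also $H\geq-\rho^3$, by taking $w=0$, and $H\geq C_z(\cdot,w)$ for admissible $w$. To contradict \eqref{F}, it remains to prove that $H\geq c_z$ for small $\rho$. Let $\zeta=(s,t)\neq0$ and $\nu=\zeta/|\zeta|$. Write $(s,t)^\flat=(t,s)$, so that $[\zeta,w^\flat]$ is the Euclidean inner product of $\zeta$ and $w$. Note that $c_z(\zeta)=O(|\zeta|^2)$ and $C_z(\zeta,w)=[\zeta,w]+O(|\zeta|^2)$.

\emph{Points very close to $0$.} Take $w=\pm w_0+\kappa_1\rho\nu^\flat$, with the sign for which $[\zeta,\pm w_0]\geq0$. Then $H(\zeta)-c_z(\zeta)\geq\kappa_1\rho|\zeta|-O(|\zeta|^2)$, which is nonnegative if $|\zeta|\leq\kappa_2\rho$.

\emph{Points with $\kappa_2\rho\leq|\zeta|\leq r$.} Here $r$ is small and independent of $\rho$. Since $\ip{s_0}{t_0}<0$, there is $\kappa_3$ such that $|\nu-e|\leq\kappa_3$ and $|\zeta|\leq r$ imply $c_z(\zeta)\leq-\kappa_4|\zeta|^2$. In this case $c_z(\zeta)\leq-\rho^3\leq H(\zeta)$ for small $\rho$. If $|\nu-e|>\kappa_3$, take $w=\frac\theta2(\nu-e)^\flat$. Then
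$$
[\nu,w]=-[e,w]=\tfrac\theta4|\nu-e|^2\geq\tfrac\theta4\kappa_3^2 .
$$
So $w$ is admissible for small $\rho$, and $H(\zeta)-c_z(\zeta)\geq\frac\theta4\kappa_3^2|\zeta|-O(|\zeta|^2)\geq0$ if $r$ is small enough.

\emph{Points with $|\zeta|\geq r$.} The function $H_0=\max_wC_z(\cdot,w)$ is continuous, and $H\geq H_0-O(\rho)$. Taking for $w$ a small multiple of $\nu^\flat$ shows that $H_0(\zeta)>0$. Taking $w=\zeta$ shows that $H_0\geq2c_z$. Thus $H_0-c_z\geq H_0/2$ has a positive lower bound on $\{|\zeta|\geq r\}$, and $H\geq c_z$ there for small $\rho$.
\end{proof}

We can now compare the Fitzpatrick family with the family $\cA_{[C,c|_{G(T)},\Delta_T]}$ of $C$-convex $C$-antiderivatives from \cite{BR}. Unwinding its definition, the latter consists of the $C$-convex functions $h$ such that $h(z)=c(z)$ and $h\geq\ell_z$ for every $z\in G(T)$. For maximal $c$-monotone $T$, it is shown in \cite[Section 6]{BR} that it contains $F_{[c,T]}$ and is contained in $\cF_{[c,T]}$. The reverse inclusion is proved there for the classical pairing only.

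\begin{corollary}
Let $c$ be regular. The inclusion $\cF_{[c,T]}\subset\cA_{[C,c|_{G(T)},\Delta_T]}$ holds for every $c$-monotone $T$ if and only if $c$ satisfies {\rm(NNCC)}. In this case, if $T$ is maximal $c$-monotone, then the two families coincide and $F_{[c,T]}$ is their least member.
\end{corollary}

\begin{remark}
Two questions are not settled here. The necessity in Theorem \ref{fitz} uses mappings which are not maximal, and we have not determined the exact condition for (F) restricted to maximal ones. Also, our results do not decide the local validity of (M) when (N) holds but is not strict. By \eqref{Qm} with $m=0$, the reflector antenna coupling $\log|x-y|$ is such a borderline case.
\end{remark}

\end{document}
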